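\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,shuffle,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\Det}{Det}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\mQSym}{\mathfrak{m}\mathrm{QSym}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ft}{\tilde F}

\begin{document}

\title{Antipodes and insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benedetti and Sagan studied the cancellation in Takeuchi's formula by means of sign-reversing involutions, and proved cancellation-free antipode formulas in nine settings. We give a short, self-contained proof of all of these formulas. The terms of Takeuchi's sum are built by inserting one element at a time, and each insertion multiplies the signed count by $-1$ or by $0$. The formula for graphs comes down to $r-(r+1)=-1$, the formula for multi-quasisymmetric functions to a geometric series, and the hook formula for permutations to a sum with at most two nonzero terms.
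\end{abstract}

\section{Introduction}

Let $H=\bigoplus_{n\ge0}H_n$ be a graded bialgebra over a field $\bbF$, with product $m$ and coproduct $\Delta$, which is {\em connected} in the sense that $H_0\cong\bbF$. Write $p$ for the projection which kills $H_0$ and fixes every other $H_n$.

\begin{thm}[\cite{Tak}]
The bialgebra $H$ has an antipode $S$. It satisfies $S(1)=1$ and, in positive degree,
\begin{equation}\label{tak}
S=\sum_{k\ge1}(-1)^k\,m^{k-1}p^{\otimes k}\Delta^{k-1}.
\end{equation}
\end{thm}

In combinatorial examples, \eqref{tak} says to break an object into $k$ nonempty pieces in all possible ways, multiply the pieces, and attach the sign $(-1)^k$. Most terms cancel. The main result of Benedetti and Sagan~\cite{BS} is a list of formulas describing what survives in nine settings. Most of their proofs pair off the remaining terms by an involution which splits or merges pieces.

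Our aim is to prove the whole list by counting, without any pairing. Suppose the pieces are assembled one element at a time. Putting the next element into an existing piece keeps the sign, while giving it a piece of its own changes the sign. If there is always one more way to do the latter than the former, then the signed count is multiplied by $-1$. If the two numbers are always equal, then it vanishes. Lemmas~\ref{insert} and~\ref{cut} are the two forms of this remark that we need.

We introduce the method with polynomials in Section~\ref{poly}, and the same lemma gives the Humpert--Martin formula for graphs in Section~\ref{graphs}. Sections~\ref{shuf}--\ref{multi} treat shuffles, quasisymmetric functions and multi-quasisymmetric functions. Sections~\ref{imm}--\ref{PR} treat immaculate functions, permutations and tableaux, and the last section lists some questions. No result of~\cite{BS} is used. Apart from~\eqref{tak} and the usual descriptions of the algebras, we quote three textbook facts: an antipode reverses products, $S^2$ is the identity in a cocommutative Hopf algebra~\cite{GR}, and the descent property of the Robinson--Schensted map stated in Section~\ref{PR}.

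Let us compare this with earlier work. For graphs, Humpert and Martin~\cite{HM} combine an induction, a bijection between two sets of triples, and inclusion-exclusion over sets of sources. Benedetti and Sagan attach a canonical partition to each acyclic orientation and define an involution from the first discrepancy with it. Aguiar and Ardila~\cite{AA} use the faces of the graphic zonotope. One can also quote Stanley's theorem on acyclic orientations~\cite{St73}, but that theorem contains the difficulty. We keep from~\cite{BS} the grouping of terms by flats and orientations, and replace the rest by the few lines of Lemma~\ref{insert}. The statement of that lemma is old: it is the value at $-1$ of Stanley's strict order polynomial~\cite{St70}. Our proof of it can be viewed as a counting form of the split-merge step in~\cite{BS}, or as a discrete form of computing an Euler characteristic one coordinate at a time.

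The largest savings are in Theorems~\ref{thm:multi} and~\ref{thm:MR}. The first was proved by Patrias~\cite{Pat} through the dual Hopf algebra, and in~\cite{BS} by an involution on multishuffles. The second was proved in~\cite{BS} by an induction using an auxiliary shuffle identity. Here each is one direct calculation. On the other hand, Lemma~\ref{cut} is the classical inclusion-exclusion behind the theorem of Carlitz, Scoville and Vaughan~\cite{CSV}. The formulas for polynomials, shuffles and $\QSym$, and the hook formulas in Sections~\ref{imm} and~\ref{PR}, already have very short proofs (see~\cite{Gri,GR}). We claim no improvement in those cases, and include them to keep the treatment complete.

\section{The polynomial Hopf algebra}\label{poly}

An {\em ordered partition} of a finite set $V$ is a sequence $\pi=(B_1,\dots,B_k)$ of disjoint nonempty {\em blocks} with union $V$. We write $\pi\models V$ and $\sgn\pi=(-1)^k$. If $O$ is a digraph on $V$, say that $\pi$ {\em respects} $O$ when every arc goes from a block to a strictly later block.

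\begin{lem}\label{insert}
If $O$ is an acyclic digraph with $n$ vertices, then the signs of the ordered partitions respecting $O$ sum to $(-1)^n$.
\end{lem}

\begin{proof}
This is clear for $n=0$. Otherwise let $v$ be a sink. Each partition respecting $O$ is obtained exactly once by taking a partition $\rho$ respecting $O-v$ and inserting $v$ to the right of all its neighbors. Suppose $r$ blocks of $\rho$ lie to the right of all these neighbors. Then $v$ can join one of those $r$ blocks, or form a new block in one of the $r+1$ gaps around them. The resulting signs sum to $(r-(r+1))\sgn\rho=-\sgn\rho$, and induction finishes the proof.
\end{proof}

For example, if the only arc is $1\to3$, then inserting $3$ into $\rho=(1,2)$ gives $(1,23)$, $(1,3,2)$ and $(1,2,3)$, with total sign $-1$.

The coproduct of $\bbF[x]$ is determined by $\Delta x=1\otimes x+x\otimes1$. Let $[n]=\{1,\dots,n\}$.

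\begin{thm}[{\cite[Theorem 2.1]{BS}}]
In $\bbF[x]$, the antipode is $S(x^n)=(-1)^nx^n$.
\end{thm}

\begin{proof}
The map $\Delta^{k-1}$ distributes the $n$ factors of $x^n$ among $k$ tensor positions. So~\eqref{tak} gives $S(x^n)=x^n\sum_{\pi\models[n]}\sgn\pi$. Apply Lemma~\ref{insert} to the digraph with no arcs.
\end{proof}

\section{The Hopf algebra of graphs}\label{graphs}

This Hopf algebra has a basis consisting of the isomorphism classes of finite simple graphs. The product is disjoint union. If $G$ has vertex set $V$, then $\Delta G=\sum_{U\subseteq V}G_U\otimes G_{V-U}$, where $G_U$ is the subgraph induced on $U$. A {\em flat} of $G$ is a spanning subgraph $F$ whose components are induced subgraphs, and $c(F)$ is the number of its components. The contraction $G/F$ has these components as vertices, two being adjacent when an edge of $G$ joins them. Let $a(G/F)$ count its acyclic orientations.

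\begin{thm}[\cite{HM}, {\cite[Theorem 7.1]{BS}}]
For every graph $G$,
$$
S(G)=\sum_{F\text{ a flat of }G}(-1)^{c(F)}a(G/F)\,F.
$$
\end{thm}

\begin{proof}
By~\eqref{tak}, $S(G)=\sum_{\pi\models V}(\sgn\pi)F_\pi$, where $F_\pi$ is the flat formed by the edges lying within blocks of $\pi$. Adjacent vertices of $G/F_\pi$ lie in different blocks, so directing each edge toward the later block gives an acyclic orientation $O_\pi$ of $G/F_\pi$.

Fix a flat $F$ and an acyclic orientation $O$ of $G/F$. We have $(F_\pi,O_\pi)=(F,O)$ exactly when the blocks of $\pi$ are unions of components of $F$ and the resulting partition of the components respects $O$. By Lemma~\ref{insert}, these $\pi$ have total sign $(-1)^{c(F)}$. Now sum over $O$ and $F$.
\end{proof}

To illustrate, let $G$ be the path with edges $12$ and $23$, let $F$ have no edges, and let $O$ be $1\to2\leftarrow3$. The corresponding partitions are $(13,2)$, $(1,3,2)$ and $(3,1,2)$, with total sign $(-1)^3$.

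\section{The shuffle Hopf algebra}\label{shuf}

From now on the objects being broken up are lists. A {\em cutting} divides a list into $k$ nonempty consecutive {\em segments}, and has sign $(-1)^k$. The empty list has one cutting, with $k=0$.

\begin{lem}\label{cut}
In a list of length $n$, declare some pairs of neighbors to be {\em linked}. Consider the cuttings in which neighbors in the same segment are always linked. Their signs sum to $(-1)^n$ if no pair is linked, and to $0$ otherwise.
\end{lem}

\begin{proof}
Insert the entries from left to right. Each entry may start a new segment, and if it is linked to its predecessor it may instead join the last segment. So it contributes a factor $-1+1$ if it is linked to its predecessor, and $-1$ if not.
\end{proof}

The shuffle Hopf algebra has the words over an alphabet as a basis. The product is the sum $u\shuffle w$ of all interleavings of $u$ and $w$, and the coproduct is deconcatenation.

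\begin{thm}[{\cite[Theorem 3.1]{BS}}]
In the shuffle Hopf algebra, $S(a_1\dots a_n)=(-1)^na_n\dots a_1$.
\end{thm}

\begin{proof}
Formula~\eqref{tak} is a sum over cuttings of $1,\dots,n$. The product attached to a cutting is the sum of the words $a_{\tau(1)}\dots a_{\tau(n)}$ over the permutations $\tau$ in which every segment appears in increasing order. Fix $\tau$, and link $i$ to $i+1$ when $i$ is to the left of $i+1$ in $\tau$. By Lemma~\ref{cut}, only $\tau=n\dots21$ survives, and its coefficient is $(-1)^n$.
\end{proof}

\section{The monomial and fundamental bases of $\QSym$}

A {\em composition} $\alpha=(\alpha_1,\dots,\alpha_l)$ is a list of positive integers. Its sum is $|\alpha|$ and its reversal is $\rev\alpha$. We write $\beta\ge\alpha$ if $\beta$ is obtained by adding together adjacent parts of $\alpha$. The algebra $\QSym$ is spanned by the power series
$$
M_\alpha=\sum_{i_1<\dots<i_l}x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l},
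$$
and the coproduct deconcatenates the index $\alpha$.

\begin{thm}[\cite{Ehr,MR}, {\cite[Theorem 4.1]{BS}}]
If $\alpha$ has $l$ parts, then $S(M_\alpha)=(-1)^l\sum_{\beta\ge\rev\alpha}M_\beta$.
\end{thm}

\begin{proof}
The product attached to a cutting of $\alpha$ is the sum of $x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l}$ over all sequences $i_1,\dots,i_l$ which strictly increase within segments. Fix the sequence, and link positions $j$ and $j+1$ when $i_j<i_{j+1}$. Lemma~\ref{cut} leaves the sequences with $i_1\ge\dots\ge i_l$, each with sign $(-1)^l$. Sorting them by which inequalities are equalities gives the result.
\end{proof}

Draw a composition $\alpha$ of $n\ge1$ as a ribbon with $\alpha_i$ cells in the $i$th row from the bottom. Walking along it from the southwest end and recording horizontal and vertical steps gives the word
$$
u(\alpha)=u_1\dots u_{n-1}=h^{\alpha_1-1}\,v\,h^{\alpha_2-1}\,v\cdots v\,h^{\alpha_l-1}.
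$$
Every word in $h$ and $v$ arises exactly once in this way. The word of the {\em transpose} $\alpha^t$ is obtained by reversing $u(\alpha)$ and exchanging $h$ with $v$. The fundamental quasisymmetric function is $F_\alpha=\sum x_{i_1}\cdots x_{i_n}$, summed over the sequences with
\begin{equation}\label{ineq}
i_j\le i_{j+1}\ \text{ if }u_j=h,\qquad i_j<i_{j+1}\ \text{ if }u_j=v.
\end{equation}
Its coproduct cuts the ribbon into an initial and a final piece in all $n+1$ ways.

\begin{thm}[\cite{MR}, {\cite[Theorem 5.1]{BS}}]\label{thm:F}
We have $S(F_\alpha)=(-1)^{|\alpha|}F_{\alpha^t}$.
\end{thm}

\begin{proof}
Argue as before, linking positions $j$ and $j+1$ when the $j$th condition in~\eqref{ineq} holds. The surviving sequences have sign $(-1)^n$, and satisfy $i_j>i_{j+1}$ if $u_j=h$ and $i_j\ge i_{j+1}$ if $u_j=v$. Read backwards, these are the sequences defining $F_{\alpha^t}$.
\end{proof}

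\section{The fundamental basis of $\mQSym$}\label{multi}

Lam and Pylyavskyy's Hopf algebra $\mQSym$~\cite{LP} consists of the possibly infinite linear combinations of the $F_\alpha$. Its product and coproduct are those of $\QSym$, applied term by term, so the same is true of its antipode. Nothing below requires division, and the coefficients may be taken in $\mathbb Z$.

For $|\alpha|=n\ge1$, let $\Ft_\alpha=\sum\prod_{j=1}^n\prod_{i\in A_j}x_i$. The sum is over nonempty finite sets $A_1,\dots,A_n$ of positive integers with $\max A_j\le\min A_{j+1}$ if $u_j=h$, and $\max A_j<\min A_{j+1}$ if $u_j=v$. A set is a strictly increasing sequence. So $\Ft_\alpha$ is the sum of the $F_\gamma$ obtained by stretching every cell of $\alpha$ into a nonempty column, as in~\cite[Theorem 5.12]{LP}. Cutting a stretched ribbon between two of these columns, or inside one, gives the two kinds of cut used to describe $\Delta\Ft_\alpha$ in~\cite{BS}.

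Let $c_{\beta,\gamma}$ be the number of ways to collapse the ribbon $\beta$ to $\gamma$ by fusing runs of consecutive cells. Recording the steps which are not fused shows that $c_{\beta,\gamma}$ counts the occurrences of $u(\gamma)$ as a subsequence of $u(\beta)$.

\begin{thm}[\cite{Pat}, {\cite[Theorem 6.1]{BS}}]\label{thm:multi}
We have
$$
S(\Ft_\alpha)=\sum_\beta(-1)^{|\beta|}c_{\beta,\alpha^t}\Ft_\beta.
$$
\end{thm}

\begin{proof}
We use power series in the noncommuting letters $h$ and $v$. Let $\Phi$ send $u(\gamma)$ to $F_\gamma$, term by term. For a word $b=b_1\dots b_r$ and a series $z$, put $b[z]=zb_1z\cdots b_rz$. Stretching cells into columns says that
$$
\Ft_\gamma=\Phi\bigl(u(\gamma)[z]\bigr),\qquad\text{where } z=(1-v)^{-1}.
$$
Let $n=|\alpha|$ and $t=u(\alpha^t)=t_1\dots t_{n-1}$. Theorem~\ref{thm:F} says that $S\Phi(f)=-\Phi(f^*)$, where $*$ reverses products and sends $h\mapsto-v$, $v\mapsto-h$. Therefore
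\begin{equation}\label{left}
S(\Ft_\alpha)=(-1)^n\,\Phi\bigl(t[(1+h)^{-1}]\bigr).
\end{equation}

On the other side, choosing $\beta$ and a collapse to $\alpha^t$ means choosing arbitrary words $w_1,\dots,w_n$ and setting $u(\beta)=w_1t_1w_2\cdots t_{n-1}w_n$. Then $|\beta|=n+\sum|w_i|$ and $u(\beta)[z]=w_1[z]\,t_1\cdots t_{n-1}\,w_n[z]$. So the sum in the theorem is $(-1)^n\Phi(t[y])$, where
$$
y=\sum_{w}(-1)^{|w|}w[z]=\sum_{r\ge0}z\bigl(-(h+v)z\bigr)^r=(z^{-1}+h+v)^{-1}=(1+h)^{-1}.\qedhere
$$
\end{proof}

For example, when $\alpha=(1)$ both sides equal $-F_{(1)}+F_{(2)}-F_{(3)}+\cdots$. The intermediate formula~\eqref{left} is essentially the multiset-valued form of the antipode in~\cite{Pat}; see also~\cite{LM}.

\section{The immaculate basis of $\NSym$}\label{imm}

The algebra $\NSym$ is free on $H_1,H_2,\dots$, and $\Delta H_n=\sum_iH_i\otimes H_{n-i}$, where $H_0=1$ and $H_n=0$ for $n<0$. Let $\Det(a_{ij})=\sum_\sigma(\sgn\sigma)a_{1\sigma(1)}\cdots a_{l\sigma(l)}$. This determinant vanishes when two columns agree, and it factors on block upper triangular matrices. For any sequence $\alpha$ of nonnegative integers, put $\cS_\alpha=\Det(H_{\alpha_i+j-i})$. The $\cS_\alpha$ indexed by compositions form the immaculate basis~\cite{BBSSZ}. Let $E_a=\cS_{1^a}$, with $E_0=1$.

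The first column of the matrix for $\cS_{b,1^a}$ is $H_b,1,0,\dots,0$. Expanding along it gives
\begin{equation}\label{hook1}
H_bE_a=\cS_{b,1^a}+\cS_{b+1,1^{a-1}}\qquad(a\ge1,\ b\ge0).
\end{equation}
Taking $b=0$ shows that $\cS_{0,1^a}=0$ for $a\ge1$. Hence $\sum_{a+b=n}(-1)^aH_bE_a$ telescopes to $0$ for $n\ge1$. This is the recursion which determines the antipode, so $S(H_a)=(-1)^aE_a$. Since $\NSym$ is cocommutative we also have $S(E_a)=(-1)^aH_a$, and therefore
\begin{equation}\label{hook2}
S(H_bE_a)=(-1)^{a+b}H_aE_b.
\end{equation}

\begin{thm}[{\cite[Theorem 8.2]{BS}}]\label{thm:hook}
If $b\ge1$ and $a\ge0$, then $S(\cS_{b,1^a})=(-1)^{a+b}\cS_{a+1,1^{b-1}}$.
\end{thm}

\begin{proof}
The case $a=0$ was just done. For $a\ge1$, equations~\eqref{hook1} and~\eqref{hook2} give
$$
S(\cS_{b,1^a})+S(\cS_{b+1,1^{a-1}})=(-1)^{a+b}(\cS_{a+1,1^{b-1}}+\cS_{a,1^b}).
$$
The second terms on the two sides agree by induction on $a$.
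\end{proof}

Now fix $m,n\ge1$. Let $\mathcal A$ consist of the compositions of $m+n$ of the form $(a_1,\dots,a_{n-1},2,1^r)$, and $\mathcal B$ of those of the form $(a_1,\dots,a_{n-1})$, where all $a_i\in\{1,2\}$ and $r\ge0$. These are the shapes of the tableaux in the families $\mathcal T_1$ and $\mathcal T_2$ of~\cite{BS}, each shape occurring once.

\begin{thm}[{\cite[Theorem 8.3]{BS}}]
We have
$$
S(\cS_{m,n})=(-1)^{m+n}\Bigl(\sum_{\beta\in\mathcal A}\cS_\beta-\sum_{\beta\in\mathcal B}\cS_\beta\Bigr).
$$
\end{thm}

\begin{proof}
Since $\cS_{m,n}=H_mH_n-H_{m+1}H_{n-1}$, its antipode is $(-1)^{m+n}(E_nE_m-E_{n-1}E_{m+1})$. Let $K_p$ be the set of compositions of $m+n$ of the form $(a_1,\dots,a_p,1^r)$ with all $a_i\in\{1,2\}$. Then $K_n\setminus K_{n-1}=\mathcal A$ and $K_{n-1}\setminus K_n=\mathcal B$. So it suffices to show that $E_pE_q=\sum_{\beta\in K_p}\cS_\beta$ when $p+q=m+n$.

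This is a case of a Pieri rule from~\cite{BBSSZ}, and the classical determinant argument proves it directly. Let $\gamma=(1^p,0^q)$, and let $e$ run over the $0$-$1$ vectors of length $p+q$ with $q$ ones. Then
$$
\sum_e\cS_{\gamma+e}=\sum_e\Det(H_{\gamma_i+e_i+j-i})=\sum_e\Det(H_{\gamma_i+e_j+j-i}),
$$
as one sees by permuting the entries of $e$ by $\sigma$ in the term indexed by $\sigma$. On the right, columns $j$ and $j+1$ agree if $e_j=1$ and $e_{j+1}=0$. So only $e=(0^p,1^q)$ contributes, and its matrix is block triangular with determinant $E_pE_q$. On the left, block triangularity gives $\cS_{\beta,0}=\cS_\beta$, and $\cS_{\beta,0,1^s}=\cS_\beta\cS_{0,1^s}=0$ for $s\ge1$. Thus trailing zeros can be dropped and any other zero kills the term. What remains is each $\cS_\beta$ with $\beta\in K_p$, once.
\end{proof}

\section{The Malvenuto--Reutenauer Hopf algebra}

This Hopf algebra~\cite{MR} has basis $\bigcup_n\fS_n$. For $\sigma\in\fS_m$, the product $\sigma\cdot\tau$ is the shuffle of $\sigma$ with the word obtained by adding $m$ to each letter of $\tau$. The coproduct deconcatenates a permutation and applies $\st$ to both pieces, where $\st$ relabels the letters of a word by $1,2,\dots$ in the same relative order.

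Write $[\pi]f$ for the coefficient of $\pi$ in $f$. By~\eqref{tak}, for $\pi,\sigma\in\fS_n$ the coefficient $[\pi]S(\sigma)$ is the sum of the signs of the cuttings of $1,\dots,n$ in which every segment $a,\dots,b$ satisfies
\begin{equation}\label{cond}
\text{the letters $a,\dots,b$ appear in $\pi$ in the pattern $\st(\sigma(a)\dots\sigma(b))$.}
\end{equation}
The general expansion of the antipode obtained in this way goes back to Aguiar and Sottile~\cite{AS}. Let $\eta_{a,b}=a(a+1)\dots b$ and $\delta_{b,a}=b(b-1)\dots a$, both empty if $a>b$. Define the rotation $\sigma^o$ by $\sigma^o(i)=n+1-\sigma(n+1-i)$.

\begin{prop}[{\cite[Section 9]{BS}}]\label{sym}
We have $[\pi]S(\sigma)=[\sigma^{-1}]S(\pi^{-1})=[\pi^o]S(\sigma^o)$. Moreover, $S(\eta_{1,n})=(-1)^n\delta_{n,1}$ and $S(\delta_{n,1})=(-1)^n\eta_{1,n}$.
\end{prop}

\begin{proof}
Condition~\eqref{cond} says that $\st(\sigma(a)\dots\sigma(b))$ and $\st(\pi^{-1}(a)\dots\pi^{-1}(b))$ are inverses. This is symmetric in $\sigma$ and $\pi^{-1}$, and it is preserved by rotating both permutations and reflecting the cutting. If $\sigma$ is increasing or decreasing, then~\eqref{cond} only involves neighbors $i$ and $i+1$, so Lemma~\ref{cut} applies.
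\end{proof}

In the next formula, concatenation is performed before shuffling.

\begin{thm}[{\cite[Theorem 9.7]{BS}}]\label{thm:MR}
If $1\le k<n$, then
$$
S(\delta_{k,1}\eta_{k+1,n})=\sum_{j=1}^k(-1)^{n+k+j}\bigl[\eta_{1,j-1}\shuffle(\delta_{k,j+1}\shuffle\delta_{n,k+2})(k+1)\bigr]j.
$$
\end{thm}

\begin{proof}
Fix $\pi$, and write $i\prec j$ when $i$ is to the left of $j$ in $\pi$. Let $\chi$ of a statement be $1$ if it is true and $0$ if not. Sort the cuttings by the first entry $a$ of the segment containing $k$. After removing $a+1,\dots,k$, such a cutting is the same as a cutting of the list $1,\dots,a-1$ together with a cutting of the list $a,k+1,\dots,n$. Condition~\eqref{cond} asks that the segments of the first list appear in $\pi$ in decreasing order, that those of the second appear in increasing order, and that $k\prec k-1\prec\dots\prec a$. Applying Lemma~\ref{cut} to both lists, the coefficient of $\pi$ is
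$$
\sum_{a=1}^k(-1)^{n+k+a}\,\chi(1\prec\dots\prec a-1)\,\chi(k\prec\dots\prec a)\,\chi(n\prec\dots\prec k+1\prec a).
$$

Let $j$ be the rightmost of the letters $1,\dots,k$ in $\pi$. The first two factors force $a=j$, or $a=j+1$ if $j<k$. In either case they say that $1\prec\dots\prec j$ and $k\prec\dots\prec j$. The two terms have opposite signs, and $j+1\prec j$, so they cancel unless $k+1$ lies between $j+1$ and $j$. Hence the coefficient is $(-1)^{n+k+j}$ when
$$
1\prec\dots\prec j,\qquad k\prec\dots\prec j+1\prec k+1,\qquad n\prec\dots\prec k+1\prec j,
$$
and is $0$ otherwise. (The middle condition is absent when $j=k$.) These conditions describe exactly the permutations in the $j$th summand.
\end{proof}

For example, $S(213)=231-132-312$. Rotating Theorem~\ref{thm:MR} by means of Proposition~\ref{sym} gives the companion formula for $S(\eta_{1,k}\delta_{n,k+1})$ in~\cite[Corollary 9.8]{BS}.

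\section{The Poirier--Reutenauer Hopf algebra}\label{PR}

For a standard Young tableau $P$, let $\bP$ be the sum of the permutations whose Robinson--Schensted insertion tableau is $P$. These sums span a Hopf subalgebra of the previous algebra~\cite{PR}. Call $i$ a {\em descent} of $P$ if $i+1$ is in a lower row than $i$. We use the standard fact that $i$ is a descent of the insertion tableau of $\pi$ if and only if $i+1$ is to the left of $i$ in $\pi$~\cite[Lemma 7.23.1]{EC2}. For a hook $\lambda=(b,1^a)$, let $P_\lambda$ be the standard tableau with first column $1,\dots,a+1$. The transposed shape is $\lambda^t=(a+1,1^{b-1})$.

\begin{thm}[{\cite[Theorem 10.1]{BS}}]
For every hook $\lambda$, we have $S(\bP_\lambda)=(-1)^{|\lambda|}\bP_{\lambda^t}$.
\end{thm}

\begin{proof}
The tableau $P_{(b,1^a)}$ is the only standard tableau of its size with descent set $[a]$. So $\bP_{(b,1^a)}$ is the sum of the permutations of $[a+b]$ containing both $\delta_{a+1,1}$ and $\eta_{a+1,a+b}$ as subsequences. For $a,b\ge1$, sorting shuffles by the order of $a$ and $a+1$ and using Proposition~\ref{sym} gives
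$$
\delta_{a,1}\cdot\eta_{1,b}=\bP_{(b,1^a)}+\bP_{(b+1,1^{a-1})},\qquad S(\delta_{a,1}\cdot\eta_{1,b})=(-1)^{a+b}\,\delta_{b,1}\cdot\eta_{1,a}.
$$
These have the same form as~\eqref{hook1} and~\eqref{hook2}. The case $a=0$ of the theorem is in Proposition~\ref{sym}, so the induction proving Theorem~\ref{thm:hook} applies unchanged.
\end{proof}

\section{Further questions}

\begin{enumerate}
\item Cho, Hwang and Lee~\cite{CHL} found an involution giving the antipode of a skew Schur function, and Grinberg~\cite{Gri} treats a wider class of double posets. Can the elements be inserted in an order which makes the signed count factor in these cases too?

\item Xu and Yu~\cite{XY} proved the two conjectures on permutations in~\cite{BS} by induction and a case analysis. For which $\sigma$ does~\eqref{cond} reduce to a few applications of Lemma~\ref{cut}, as it did in Theorem~\ref{thm:MR}?
\end{enumerate}

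\end{document}
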